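# Multifrequency and edge breathers in the discrete sine-Gordon system: a sharp stability threshold in the chain length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a damped chain of coupled pendula under horizontal shaking, described by the discrete sine-Gordon equation. Palmero *et al.* observed multifrequency breathers in this system, but how their stability depends on the number of pendula has been examined only numerically. We solve this problem for weak coupling, damping and drive when an even harmonic of the breather lies in the phonon band, as it does in the experiment. We prove that bulk and edge breathers of every odd subharmonic order exist in chains of any length, and that their stability is reentrant. At generic frequencies they are stable in short chains, unstable in longer ones, and stable again beyond a critical length, which we obtain in closed form. The underlying criterion holds at arbitrary coupling and gives the exact constant in the $1/N$ law for finite-size instabilities. Finally, we show that edge breathers regain stability in chains less than half as long as those that bulk breathers need.

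## I. Introduction

Discrete breathers are time-periodic, spatially localized oscillations of nonlinear lattices [1]. Damped and driven examples have been seen in Josephson ladders [2], cantilever arrays [3] and pendulum chains [4]. Their existence theory rests on continuation from the uncoupled limit [5,6]. For a dissipative lattice, continuing an attractor also gives stability, but only in a range of coupling that depends on the damping. Beyond that range, stability has mostly been studied numerically [7], or in special solvable models such as vibro-impact chains [8].

The core of a driven breather may oscillate at a fraction of the driving frequency while its tails follow the drive [9,10]. Xu *et al.* [11] found such multifrequency breathers numerically in the shaken pendulum chain, with windows of stability for 41 pendula and none for 101. Palmero *et al.* [12] then observed period-3 breathers in a chain of 19 pendula, both in the bulk and at an edge. They computed a stability window near 2 Hz, and found breathers of orders five and seven to be mostly unstable. Both papers suggest that shorter chains are more robust. Neither proves existence or stability, or gives a law for the dependence on length.

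A relevant mechanism is known for conservative lattices. Marín and Aubry [13] found that overlapping Floquet bands of opposite Krein signature produce instabilities that weaken roughly as $1/N$ with the lattice size. In the same regime, phonons scatter inelastically in two channels [14,15]. To our knowledge, neither the constant in this law nor the resulting damping threshold has been established.

Here we determine both, and apply them to the breathers of Ref. [12]. For every odd subharmonic order, with coupling independent of the damping, we prove that long chains are unstable below a critical length and stable at every length above it. Our method balances amplification against loss over a round trip. This idea goes back to Kulikovskii [16] and was developed for large domains by Sandstede and Scheel [17]. What is new is the sharp two-channel threshold for breathers, its proof, and its evaluation for the pendulum chain, including the edge states.

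Section II sets out the model. Section III treats the single pendulum, then the array, its stability in long chains, and the edge breathers. Section IV gives our conclusions and the limits of the results.

## II. The model and the resonance condition

We use the dimensionless equation of Ref. [12], with free ends:

$$\ddot\theta_n+\sin\theta_n-C\Delta\theta_n+\alpha_1\dot\theta_n-\alpha_2\Delta\dot\theta_n+F\omega^2\cos(\omega t+\phi)\cos\theta_n=0. \tag{1}$$

The phase $\phi$ only fixes the origin of time. We write $(\alpha_1,\alpha_2,F)=\varepsilon(a_1,a_2,a_0)$, with fixed $a_0,a_1>0$ and $a_2\ge0$.

An *edge* breather is centered at site $0$ of the chain $0\le n\le N$. A *bulk* breather is centered at site $0$ of the chain $|n|\le N$ and is even in $n$. Both are described on $0\le n\le N$ by

$$(\Delta u)_0=z(u_1-u_0),\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1}\quad(n\geq 1),\qquad u_{N+1}=u_N, \tag{2}$$

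with $z=1$ for the edge and $z=2$ for the bulk. Odd perturbations of a bulk breather have $u_0=0$. We label this case $z=0$, and call its clamped Laplacian $\Delta_D$.

For odd $m$, put $\Omega=\omega/m$ and $T=\pi/\Omega$. We seek antiperiodic solutions, $\theta(t+T)=-\theta(t)$. The linearization about one of them is

$$\ddot u+(\alpha_1-\alpha_2\Delta)\dot u-C\Delta u+Vu=0,\qquad V_n=\cos\theta_n-F\omega^2\cos(\omega t+\phi)\sin\theta_n . \tag{3}$$

Since $V$ has period $T$, Floquet solutions have the form $u=e^{\lambda t}p$ with $p$ of period $T$ and $|\mathrm{Im}\,\lambda|\le\Omega$. Their multipliers are $e^{\lambda T}$. We call a breather *stable* if every $\mathrm{Re}\,\lambda<0$, and *unstable* if some $\mathrm{Re}\,\lambda>0$. In a finite chain these imply, respectively, nonlinear asymptotic stability and instability.

A phonon of wavenumber $k$ has frequency $\varpi$, group velocity $v$ and damping rate $\varepsilon\gamma$, where

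$$\mu=4\sin^2\frac k2,\qquad \varpi^2=1+C\mu,\qquad v=\frac{C\sin k}{\varpi},\qquad \gamma=\frac{a_1+a_2\mu}{2}. \tag{4}$$

We assume that an even harmonic $r\Omega$ lies inside the band and that the band is narrower than $\Omega$:

$$(r\Omega)^2=1+C\eta,\quad 0<\eta<4,\qquad \sqrt{1+4C}-1<\Omega. \tag{5}$$

In Ref. [12], $C=0.16$, $m=3$, and the natural frequency is 1.04 Hz. The breathers shown there at 1.75 Hz and 1.95 Hz satisfy (5) with $r=2$, and with $\eta\approx1.6$ and $3.5$ respectively.

Below, $\langle\cdot\rangle$ is a time average, and $c$ denotes positive constants independent of $N$ and $\varepsilon$.

## III. Results

### A. The single pendulum

The libration of frequency $1/r$ is $\Theta(t)=2\arcsin(\kappa\,\mathrm{sn}\,t)$, where the elliptic modulus is fixed by $K=K(\kappa)=\pi r/2$. Write $\kappa'=\sqrt{1-\kappa^2}$, $K'=K(\kappa')$ and $E=E(\kappa)$. The standard Fourier series [18, §22.11] give

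$$\Theta=\sum_{j\ \mathrm{odd}}A_j\sin\frac{jt}{r},\quad A_j=\frac{4}{j\cosh(jK'/r)},\qquad \langle \mathrm{dn}\,t\cos t\rangle=\frac1{r\cosh K'},\quad\langle \mathrm{dn}^2t\rangle=\frac EK. \tag{6}$$

Now add friction $\varepsilon a$ and a drive of frequency $m/r$. The mean energy loss along $\Theta$ is $\varepsilon$ times the subharmonic Melnikov function [19]. Using $\dot\Theta\cos\Theta=-\dddot\Theta$, this function is

$$\begin{aligned}M(\phi)&=a\langle\dot\Theta^2\rangle+a_0(m/r)^2\langle\cos(mt/r+\phi)\,\dot\Theta\cos\Theta\rangle\\ &=\frac2{\pi r}\left[4a(E-\kappa'^2K)+\frac{\pi a_0(m/r)^4}{\cosh(mK'/r)}\cos\phi\right].\end{aligned} \tag{7}$$

We take $a=a_1+za_2$, since each neighbor at rest adds $a_2$ to the friction. We assume the locking condition

$$\pi a_0(m/r)^4>4(a_1+za_2)(E-\kappa'^2K)\cosh(mK'/r). \tag{8}$$

Then $M$ has a zero $\phi_0$ with $M'(\phi_0)>0$.

In action-angle variables $(I,\psi)$, the flow over a half period, followed by $\theta\to-\theta$, changes $\psi$ by $\pi r[\hat\Omega(I)-1/r]+O(\varepsilon)$. Here $\hat\Omega(I)$ is the pendulum frequency, and $\hat\Omega'<0$. The change in $I$ is $O(\varepsilon)$, and at the resonant action it equals $-\varepsilon\pi r^2M(\phi-m\psi)+O(\varepsilon^2)$. The half-period monodromy matrix $\mathcal M_0$ of the orbit locked at $\phi_0$ therefore satisfies

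$$\det\mathcal M_0=1-\varepsilon\pi ra+O(\varepsilon^2),\qquad \det(1+\mathcal M_0)=\varepsilon c_*+O(\varepsilon^2), \tag{9}$$

with $c_*=-\pi^2r^3m\hat\Omega'M'(\phi_0)>0$. An extra forcing of size $\varepsilon^2$ does not change these expansions.

Two linear responses will control stability in the chain. The first is that of a neighbor, the antiperiodic solution of $\ddot y+y=\Theta$:

$$y=\sum_{j\ \mathrm{odd}}Y_j\sin(jt/r),\qquad Y_j=\frac{A_j}{1-j^2/r^2}.$$

The second is that of the core, governed by the Lamé operator $H=\partial_t^2+\cos\Theta$. With $H^{-1}$ taken on $\pi r$-periodic functions, define

$$g_z=g_0+zh,\qquad g_0=\tfrac12\langle e^{2it}y^2\rangle,\qquad h=\langle e^{it}H^{-1}e^{it}\rangle. \tag{10}$$

**Lemma 1.** *$H$ is invertible on $\pi r$-periodic functions, and its kernel on antiperiodic functions is spanned by $\dot\Theta$. Moreover, $|g_0|<g_1<g_2$.*

*Proof.* Since $\cos\Theta=1-2\kappa^2\mathrm{sn}^2t$, differentiation gives

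$$H\,\mathrm{dn}=\kappa'^2\,\mathrm{dn},\qquad H\,\mathrm{cn}=0,\qquad H\,\mathrm{sn}=-\kappa^2\,\mathrm{sn}.$$

These functions have zero, one and one zeros on $[0,2K)$. By the oscillation theorem for Hill's equation [20], all other periodic and antiperiodic eigenvalues lie below $-\kappa^2$. As $\dot\Theta=2\kappa\,\mathrm{cn}$, the first two claims follow.

By parity, $h=\langle\cos t\,H^{-1}\cos t\rangle-\langle\sin t\,H^{-1}\sin t\rangle$. The last average is negative, because $\sin t$ is orthogonal to $\mathrm{dn}$. Separating the $\mathrm{dn}$ component of $\cos t$ by (6) gives

$$h\ge\frac{\pi}{2rE\kappa'^2\cosh^2K'}-\frac1{2\kappa^2}>\frac{0.18\,e^{(r-1)\pi}}{r}-0.53 . \tag{11}$$

For the last step we used $K+\ln\kappa'\le\pi/2$ [18, §19.9]. It gives $\kappa'^2\le e^{-(r-1)\pi}<0.044$, and hence $K'\le\pi/(2\kappa)<1.62$ and $E\le1+\kappa'<1.21$. In particular, $h>0$.

For $r=2$, we have $Y_1>0$ and $Y_3<Y_5<\dots<0$. Thus

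$$4g_0=Y_1(Y_5-Y_3)+\sum_{j\ge3}Y_jY_{j+4}>0.$$

For $r\ge4$, the bounds $|1-j^2/r^2|\ge1/r$ and $|\Theta|<\pi$ give $|g_0|<5r^2$, so (11) implies $h>2|g_0|$. In both cases $|g_0|<g_1<g_2$. ∎

### B. Breathers in the array

We can now state the main result.

**Theorem 1.** *Fix an odd $m\ge1$, an even $r\ge2$, $\eta\in(0,4)$ and $z\in\{1,2\}$, and assume (8). There is $C_0>0$ such that the following hold for each $0<C<C_0$, with $\Omega$ given by (5) and $\omega=m\Omega$.*

*(i) For all small $\varepsilon\ge0$, uniformly in $N$, Eq. (1) has an antiperiodic solution $\theta_n=b(t)+\xi_n(t)$ for a suitable $\phi$. The background $b=O(\varepsilon)$ has the period of the drive. The core has $m$ times that period, and*

$$|\xi_n(t)-\delta_{n0}\Theta(r\Omega t)|\le c(C+\varepsilon)e^{-3n}. \tag{12}$$

*(ii) There is a number $\ell_c$, defined exactly in Sec. III D, with*

$$\ell_c=g_z\,\frac{C^2\eta(4-\eta)}{2(a_1+a_2\eta)}\,[1+O(C)]>0. \tag{13}$$

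*For every $\delta>0$ there are $N_0$ and $\varepsilon_0$ such that, for $0<\varepsilon<\varepsilon_0$, the breather is*

- *unstable for every $N$ with $N_0\le N\le(\ell_c-\delta)/\varepsilon$;*
- *stable for every $N\ge(\ell_c+\delta)/\varepsilon$.*

*(iii) Given $N_1$, let $\eta$ avoid a certain finite set. After decreasing $C_0$, the breather is stable for all $N\le N_1$ and all small $\varepsilon>0$.*

*(iv) For $\varepsilon=0$, the limit of $N\max\mathrm{Re}\,\lambda$ as $N\to\infty$ exists and equals $\frac14g_zC^2\eta(4-\eta)[1+O(C)]$.*

In the original parameters, the critical length is

$$N_c\simeq\frac{g_z\,(r^2\Omega^2-1)(1+4C-r^2\Omega^2)}{2(\alpha_1+\alpha_2\eta)}.$$

It depends neither on the order $m$ nor on the driving strength, provided that the breather is locked.

Whenever we expand in $C$, we rescale time to keep the half period equal to $\pi r$. This multiplies $\partial_t$ by $r\Omega=\sqrt{1+C\eta}$. Constants in this subsection are independent of $C$.

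*Proof of (i).* We allow $N=\infty$. Since $r$ is even, $\partial_t^2+1$ is invertible on antiperiodic functions. The implicit function theorem gives a unique small, spatially uniform solution $b=O(\varepsilon)$. By uniqueness it has the period of the drive.

Put $\theta=b+\xi$, with $\xi$ antiperiodic and normed by $\sup_ne^{3n}\|\xi_n\|_{H^2}$. Replace the right side of (1) by $\beta\dot\Theta\delta_{n0}$, with $\beta$ unknown, and impose $\langle\xi_0\dot\Theta\rangle=0$. These equations are analytic, with bounds independent of $N$.

At $C=\varepsilon=0$ they have the solution $\xi_n=\Theta\delta_{n0}$, $\beta=0$. There the linearization in $(\xi,\beta)$ is diagonal in $n$, and it is invertible by Lemma 1. We obtain a locally unique solution $(\xi,\beta)$, analytic in $(C,\varepsilon,\phi)$ and bounded on a neighborhood independent of $N$.

For $\varepsilon=0$, multiply the equations by $\dot\xi_n$, sum with weight $1/z$ at site $0$, and average. This gives $\beta\langle\dot\Theta\dot\xi_0\rangle=0$, so $\beta=0$. Hence $\beta/\varepsilon$ is analytic.

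Projecting the equation at site $0$ onto $\dot\Theta$ shows that $\beta/\varepsilon=M(\phi)/\langle\dot\Theta^2\rangle$ at $C=\varepsilon=0$. Since $\phi_0$ is a simple zero of $M$, we can solve $\beta/\varepsilon=0$ for $\phi$, uniformly in $N$. This proves (i). ∎

Two consequences will be needed. Differentiating in $C$ at $\varepsilon=0$ gives

$$\xi_0=\Theta+O(C),\qquad \xi_1=Cy+O(C^2),\qquad \xi_n=O(C^2e^{-3n})\quad(n\ge2). \tag{14}$$

Also, as $N\to\infty$ and $\varepsilon\to0$, each $\xi_n$ converges uniformly to the solution with $N=\infty$ and $\varepsilon=0$. Indeed, every subsequence has a sitewise limit by compactness, and local uniqueness identifies that limit.

**Lemma 2.** *Let $C$ and $\varepsilon$ be small, uniformly in $N$. For $z=1,2$ there are exactly two multipliers near $-1$. They equal $-1$ if $\varepsilon=0$, and lie inside the unit circle if $\varepsilon>0$. All other exponents, including those with $z=0$, are $O(C+\varepsilon)$.*

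*Proof.* The monodromy matrix is analytic in $(C,\varepsilon)$, with operator norm bounds independent of $N$. At $C=\varepsilon=0$ it has a $2\times2$ core block with double eigenvalue $-1$. On the tail it is the identity, because $e^{\pm i\pi r}=1$.

Riesz projections [21] make it analytically similar to a block diagonal matrix $\mathcal M_c\oplus\mathcal M_t$. The terms coupling $u_0$ and $u_1$ are off-diagonal and $O(C+\varepsilon)$, so deleting them changes these blocks by $O((C+\varepsilon)^2)$. In particular $\mathcal M_t=1+O(C+\varepsilon)$, which proves the last claim.

For $\varepsilon=0$ the monodromy matrix is symplectic, and $\dot\theta$ is a Floquet solution with multiplier $-1$. Both core multipliers must then equal $-1$. Thus $1-\det\mathcal M_c$ and $\det(1+\mathcal M_c)$ are divisible by $\varepsilon$.

For $C=0$ we have $\theta_1=O(\varepsilon)$. The core is then the pendulum of Sec. III A up to a forcing $O(\varepsilon^2)$, and (9) applies. Combining the two cases,

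$$1-\det\mathcal M_c=\varepsilon[\pi ra+O(C+\varepsilon)],\qquad\det(1+\mathcal M_c)=\varepsilon[c_*+O(C+\varepsilon)].$$

Both are positive for $\varepsilon>0$. A real $2\times2$ matrix with these signs and with eigenvalues near $-1$ has both eigenvalues inside the unit circle. ∎

*Proof of (iii).* Let $\mu_i$ be the eigenvalues of $-\Delta_D$, which are simple. Exclude the finitely many $\eta$ for which $\mu_i+\mu_{i'}=2\eta$ with $N\le N_1$, allowing $i=i'$.

For $n\ge1$ we have $V_n=1+O((C+\varepsilon)^2)$. Comparison with the clamped chain at rest gives

$$\mathcal M_t=1+C\mathcal A+\varepsilon\mathcal D+O((C+\varepsilon)^2).$$

On mode $i$, the matrix $\mathcal A$ has eigenvalues $\pm \mathrm i\pi r(\mu_i-\eta)/2$, and $\mathcal D$ is the scalar $-\pi r\gamma(\mu_i)$. By our choice of $\eta$, all eigenvalues of $\mathcal A$ are distinct. The multipliers $\Lambda$ are therefore analytic in $C$ and $\varepsilon/C$.

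At $\varepsilon=0$ they are at least $cC$ apart, while $1/\bar\Lambda=\Lambda+O(C^2)$ is also a multiplier. Hence $|\Lambda|=1$. Finally, $\partial_\varepsilon\ln|\Lambda|=-\pi r\gamma(\mu_i)+O(C)<0$ at $\varepsilon=0$. Together with Lemma 2, this proves (iii). ∎

### C. Long chains at arbitrary coupling

In this subsection $C$ need not be small. Fix $C$ and $\Omega$ satisfying (5), and fix $z\in\{0,1,2\}$. Consider a sequence of linear equations (3) with

$$N\to\infty,\qquad \varepsilon\to0,\qquad \varepsilon N\to\ell\in[0,\infty],$$

where $\varepsilon=0$ is allowed. Assume that the coefficients are real, continuous and $T$-periodic, and that for some $q>0$

$$V_n=1+W_n^N+B_n,\qquad|W_n^N|\le ce^{-3qn},\qquad|B_n|\le c\varepsilon^2,\qquad W_n^N\to W_n\ \text{uniformly in }t. \tag{15}$$

The breathers of Theorem 1 have this form, with $q=1$ and $1+B$ equal to $V$ evaluated on the background.

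**Green's function.** For $\mathrm{Re}\,\lambda\ge0$, write the Floquet equation as $(L+U+B)p=0$. On the sites $n\ge1$ we take

$$L=(\partial_t+\lambda)^2+(\alpha_1-\alpha_2\Delta_D)(\partial_t+\lambda)+1-C\Delta_D .$$

On site $0$, when present, we take the invertible operator $L=\partial_t^2-1$. The remainder $U$ consists of $W^N$ and of terms on sites $0$ and $1$ that are at most of first order in $\partial_t$.

The operator $L$ acts separately on each *channel* $e^{2ij\Omega t}$. Put $\lambda_j=\lambda+2ij\Omega$ and $C_j=C+\alpha_2\lambda_j$. When $d=\mathrm{Re}\,\lambda+\varepsilon>0$, let $\zeta$ be the root with $|\zeta|<1$ of

$$\zeta+\zeta^{-1}-2=(\lambda_j^2+\alpha_1\lambda_j+1)/C_j. \tag{16}$$

For $d=0$ we define $\zeta$ by continuity. Set $S_n=(\zeta^{-n}-\zeta^n)/(\zeta^{-1}-\zeta)$ and $x=\zeta^{2N+1}$. The free solutions $S_n$ and $\zeta^n+x\zeta^{-n}$ satisfy the left and right boundary conditions, respectively. On $n,n'\ge1$, the inverse $G=L^{-1}$ therefore has kernel

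$$G_j(n,n')=\frac{S_{n_<}(\zeta^{n_>}+x\zeta^{-n_>})}{C_j(1+x)}=\frac1{C_j}\Big[S_{n_<}\zeta^{n_>}+\frac{x}{1+x}(\zeta^{-1}-\zeta)S_nS_{n'}\Big], \tag{17}$$

where $n_<$ and $n_>$ are the smaller and larger index. The last term is the wave returned by the far end.

At $\varepsilon=0$, call a channel *open* if $|\zeta|=1$ and $\zeta\ne\pm1$. By (5), $|\zeta|=1$ is possible only for $\lambda=i\nu$ and $j=\pm r/2$. We label these two channels $\pm$. Their phonon frequencies are $\varpi_\pm=r\Omega\pm\nu$, which define $k_\pm$, $v_\pm$ and $\gamma_\pm$ through (4). Both are open exactly when

$$|\nu|<\nu_*=\min(r\Omega-1,\ \sqrt{1+4C}-r\Omega).$$

In an open channel, expanding (16) at $\lambda=i\nu+\sigma$ gives

$$\ln\zeta_\pm=\mp ik_\pm-\frac{\sigma+\varepsilon\gamma_\pm}{v_\pm}+O(|\sigma|^2+\varepsilon^2). \tag{18}$$

Now take $\varepsilon=0$, $N=\infty$ and the potential $W$. Let $G(\lambda,x)$ be given by (17), with free parameters $x_\pm$ in the open channels and with the last term dropped in all others. Let $w$ be multiplication by $e^{-qn}$, and define

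$$\mathcal K(\lambda,x)=wG(\lambda,x)Uw^{-1}.$$

This operator acts on $H^1$ functions of $t$ with square-summable values. It is compact, by the bounds in Step 1 below.

We call $\lambda$ *regular* if $1+\mathcal K(\lambda,0)$ is invertible. At the other points the infinite conservative chain has a solution with no incoming wave, such as a localized mode.

**Reflection.** At a regular point $i\nu$, choose incoming amplitudes $f_\pm$ in the open channels and solve

$$p=p^0-G(i\nu,0)Up,\qquad p^0_n=\sum_\pm f_\pm(\zeta_\pm^{-n}-\zeta_\pm^n)e^{\pm ir\Omega t}. \tag{19}$$

As $n\to\infty$, an open channel of $p$ approaches $f_\pm\zeta_\pm^{-n}+\hat f_\pm\zeta_\pm^n$, where

$$\hat f_\pm=-f_\pm-C^{-1}\sum_{n\ge1}S_n(\zeta_\pm)(Up)_{n,\pm}. \tag{20}$$

This defines the reflection matrix $R$ by $\hat f=Rf$.

The operator $(\partial_t+i\nu)^2+1+W_n$ is symmetric. It follows that the flux $\mathrm{Im}\langle\bar p_np_{n+1}\rangle$ is independent of $n$, and it vanishes at $n=0$. Channels that are not open carry no flux at infinity. Hence

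$$\sin k_+\,(|\hat f_+|^2-|f_+|^2)=\sin k_-\,(|\hat f_-|^2-|f_-|^2), \tag{21}$$

where a side is zero if its channel is not open.

With one open channel, $|R|=1$. With two, rescaling the amplitudes by $\sqrt{\sin k_\pm}$ puts $R$ in the group $U(1,1)$. Therefore

$$R_{\pm\pm}=\rho e^{i\chi_\pm},\qquad\det R=e^{i(\chi_++\chi_-)},\qquad\rho^2-1=\frac{\sin k_-}{\sin k_+}|R_{-+}|^2 .$$

The number $\rho(\nu)\ge1$ is the gain on reflection from the breather. The stability criterion is the inequality

$$\tanh\frac{s+\ell\gamma_+}{v_+}\;\tanh\frac{s+\ell\gamma_-}{v_-}\;\le\;\frac{\rho-1}{\rho+1}. \tag{22}$$

**Theorem 2.** *Assume (5) and (15).*

*(a) Suppose that exponents $\lambda_N$ with $\mathrm{Re}\,\lambda_N\ge0$ converge to a regular point $\lambda$. Suppose also that $N\,\mathrm{Re}\,\lambda_N\to s\in[0,\infty]$, with $s+\ell>0$. Then $\lambda=i\nu$ with $|\nu|<\nu_*$, and (22) holds.*

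*(b) Suppose that (22) holds strictly for some $s\ge0$ and some regular $i\nu$ with $|\nu|<\nu_*$. Then, for all large $N$ in the sequence, there is an exponent with $\mathrm{Re}\,\lambda>s/N$ and a nonreal multiplier.*

*Proof. Step 1: convergence.* Let the spectral parameter converge to $\lambda$, with $Nd$ bounded away from zero. For $\mu\in[0,4]$, the polynomial

$$P(X,\mu)=X^2+(\alpha_1+\alpha_2\mu)X+1+C\mu$$

has two roots of real part $-\varepsilon\gamma$, at least a unit distance apart. Thus $|P(\lambda_j,\mu)|\ge cd$ for all $j$, and $|P(\lambda_j,\mu)|\ge cj^2$ for large $|j|$.

The spectrum of $-\Delta_D$ lies in $[0,4]$. Hence $\|G_j\|\le c/d$, and $\|G_j\|\le c/j^2$ for large $|j|$. The high channels are therefore uniformly small as maps from $L^2$ to $H^1$, and we need treat only finitely many channels.

By (16), $P(\lambda_j,\cdot)$ vanishes at $\mu=2-\zeta-\zeta^{-1}$. Replacing $\zeta$ by $\zeta/|\zeta|$ moves this point into $[0,4]$. It follows that $1-|\zeta|\ge cd$, so $|x|$ stays away from $1$. Since $|S_n|\le n|\zeta|^{1-n}$, the first form of (17) gives

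$$|G_j(n,n')|\le c\,n_<\,|\zeta|^{|n-n'|}. \tag{23}$$

Pass to a subsequence on which $x_\pm$ converge. The last term of (17) tends to zero outside the band because $x\to0$, and at a band edge because $\zeta^{-1}-\zeta\to0$. By (23) and dominated convergence, $wG_jw$ converges in Hilbert–Schmidt norm. Here the finite chain is extended by zero.

Summing the square of (23) also gives $\|wG\|,\|Gw\|\le cd^{-1/2}$. The background is therefore negligible:

$$w(L+B)^{-1}w-wGw=-wGB(1+GB)^{-1}Gw=O(\varepsilon^2/d)=O(\varepsilon).$$

By (15), $w^{-1}Uw^{-1}$ converges in norm as a map from $H^1$ to $L^2$. We conclude that

$$\mathcal K_N:=w(L+B)^{-1}Uw^{-1}\longrightarrow\mathcal K(\lambda,x)$$

in norm. The exponents of the finite chain are exactly the points at which $1+\mathcal K_N$ is not invertible.

*Step 2: the round trip.* Let $\lambda$ be regular and $|x_\pm|<1$. By (17) and (20), a null vector of $1+\mathcal K(\lambda,x)$ corresponds to a solution of (19) with

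$$f_\pm=\frac{x_\pm}{1+x_\pm}(f_\pm+\hat f_\pm),\qquad\text{that is,}\qquad f_\pm=x_\pm\hat f_\pm .$$

With fewer than two open channels this forces $f=0$, and then $p=0$.

With two open channels, put $X_\pm=e^{i\chi_\pm}x_\pm$. A null vector exists exactly when $1-\rho(X_++X_-)+X_+X_-=0$, or equivalently

$$\frac{1-X_+}{1+X_+}\cdot\frac{1-X_-}{1+X_-}=\frac{\rho-1}{\rho+1}. \tag{24}$$

*Step 3: proof of (a).* By Step 1, $1+\mathcal K(\lambda,x)$ is not invertible. By Step 2, both channels are open and (24) holds. Equation (18) gives

$$|X_\pm|=\exp[-2(s+\ell\gamma_\pm)/v_\pm].$$

Taking moduli in (24), and using $|1-X|/|1+X|\ge(1-|X|)/(1+|X|)$, we obtain (22).

*Step 4: proof of (b).* The function

$$v^2=\frac{(\varpi^2-1)(1+4C-\varpi^2)}{4\varpi^2}$$

has its only finite pole at $\varpi=0$, so it is not symmetric about $\varpi=r\Omega$. The analytic function $v_+/v_-$ equals $1$ at $\nu=0$, and is therefore not constant. Regular points form an open set on which $\rho$ is continuous. We may thus move $\nu$ slightly so that $v_+/v_-$ is irrational and (22) remains strict.

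Replace $\nu$ by $\nu_N=\nu+\tau/N$, with $|\tau|\le N^{1/4}$. This shifts the phases $\mp(2N+1)k_\pm$ by $-2\tau/v_\pm+o(1)$. By Kronecker's theorem, the line $\tau\mapsto(2\tau/v_+,2\tau/v_-)$ is dense in the two-torus. We can therefore choose $\tau=\tau_N$ so that

$$\chi_\pm(\nu)\mp(2N+1)k_\pm(\nu_N)\to0\pmod{2\pi}.$$

Let $s_0>s$ give equality in (22). Put $\lambda=i\nu_N+s'/N$, with $s'$ in a small closed disc centered at $s_0$ and contained in $\mathrm{Re}\,s'>s$. By (18),

$$X_\pm\to\exp[-2(s'+\ell\gamma_\pm)/v_\pm]$$

uniformly on the disc. Step 1 applies to every sequence of points $s'$, so the analytic family $1+\mathcal K_N$ converges uniformly there. By (24), its limit is not invertible at $s_0$. If the disc is small enough, the limit is invertible on the boundary circle.

Suppose that $1+\mathcal K_N$ were invertible throughout the disc for infinitely many $N$. The maximum principle would bound the inverses at $s_0$ uniformly, and the limit would be invertible there. This is a contradiction, so the disc contains an exponent for all large $N$. Its multiplier is nonreal because $0<|\nu|<\nu_*<\Omega/2$. ∎

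### D. The critical length

We return to the breathers of Theorem 1, with constants again independent of $C$. By Lemma 2, only $\lambda=O(C)$ remains to be examined.

**Regularity and gain.** In the infinite conservative chain, the equation at site $0$ is $[H+O(C)]p_0=zCp_1$. By Lemma 1,

$$p_0=zC[H^{-1}+O(C)]p_1.$$

Substitute this at site $1$, and use (14) in $W_n=\cos\xi_n-1$. On the sites $n\ge1$, the operator $U$ is replaced by

$$\tilde U_n=-C^2\left(zH^{-1}+\tfrac12y^2\right)\delta_{n1}+O(C^3e^{-6n}), \tag{25}$$

with the error measured in operator norm on $L^2$.

For $x=0$, Eq. (17) gives $|G_j(n,n')|\le n_</C$ in every channel, including at the band edges. Hence $\|wG\tilde Uw^{-1}\|=O(C)$. Every $\lambda=O(C)$ with $\mathrm{Re}\,\lambda\ge0$ is therefore regular, and (19) is solved by a Neumann series.

Take $f=(1,0)$, so that $p_n^0=2i\sin k_+\,S_ne^{it}$ in rescaled time, with $|S_n|\le n$. Equations (10), (20) and (25) give

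$$R_{-+}=2iC\sin k_+\,[g_z+O(C)].$$

Uniformly for $|\nu|<\nu_*$, it follows that

$$\frac{\rho-1}{\rho+1}=\frac{\rho^2-1}{(\rho+1)^2}=C^2\sin k_+\sin k_-\,[g_z^2+O(C)]. \tag{26}$$

**The threshold.** Let $\ell(\nu)$ be the value of $\ell$ that gives equality in (22) with $s=0$. We define

$$\ell_c=\sup_{|\nu|<\nu_*}\ell(\nu).$$

Since $v_\pm\le C$ and $\gamma_\pm\ge a_1/2$, Eq. (26) implies $\ell(\nu)\le cC^2(\sin k_+\sin k_-)^{1/2}$. Where $\sin k_+\sin k_-$ is bounded below, the arguments of both hyperbolic tangents are thus $O(C)$. Linearizing them gives

$$\ell(\nu)^2=C^4[g_z^2+O(C)]\,\Phi(\mu_+)\Phi(\mu_-),\qquad\Phi(\mu)=\frac{\sin^2k}{\gamma}=\frac{\mu(4-\mu)}{2(a_1+a_2\mu)}. \tag{27}$$

This has the form of the classical threshold of a doubly resonant parametric oscillator, at which the squared gain equals the product of two losses.

For $z=1,2$, the value $\ell(0)$ is of exact order $C^2$, by Lemma 1. The bound above then shows that points where $\sin k_+\sin k_-$ is below a small constant do not affect the supremum.

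The function $\ln\Phi$ is concave on $(0,4)$, since

$$(\ln\Phi)''=-\frac1{\mu^2}-\frac1{(4-\mu)^2}+\frac{a_2^2}{(a_1+a_2\mu)^2}<0 .$$

Also $(\mu_++\mu_-)/2=\eta+\nu^2/C=\eta+O(C)$. Hence $\Phi(\mu_+)\Phi(\mu_-)\le\Phi(\eta)^2+O(C)$, and the value $\Phi(\eta)^2$ is attained at $\nu=0$. This proves (13).

For $z=0$, the same estimates and $|g_0|<g_2$ give a supremum smaller than that for $z=2$. The even perturbations therefore decide the stability of the bulk breather.

*Proof of Theorem 1(ii).* Suppose that the stability claim fails. Then there is a sequence with $\varepsilon\to0$ and $\varepsilon N\to\ell\in[\ell_c+\delta,\infty]$ that has exponents with $\mathrm{Re}\,\lambda_N\ge0$. By Lemma 2 and the regularity just proved, a subsequence satisfies the hypotheses of Theorem 2(a). Thus (22) holds for some $s\ge0$, and hence for $s=0$. This gives $\ell\le\ell_c$, a contradiction.

Suppose instead that the instability claim fails. Then there is a sequence of breathers that are not unstable, with $N\to\infty$, $\varepsilon\to0$ and $\varepsilon N\to\ell\le\ell_c-\delta$. For some $\nu$, inequality (22) is strict at $s=0$. This contradicts Theorem 2(b). ∎

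*Proof of Theorem 1(iv).* Take $\varepsilon=0$, so that $\ell=0$. Let $s_c$ be the supremum of those $s$ for which (22) holds at some $\nu$. Lemma 2 and Theorem 2(a) give $\limsup N\max\mathrm{Re}\,\lambda\le s_c$. Theorem 2(b) gives $\liminf N\max\mathrm{Re}\,\lambda\ge s_c$. The number $s_c$ is computed as $\ell_c$ was, with $\gamma_\pm$ replaced by $1$, which replaces $\Phi(\eta)$ by $\eta(4-\eta)/4$. ∎

### E. Edge breathers

We finally compare the two locations at the same drive and damping. Condition (8) for $z=2$ implies it for $z=1$, so the edge breather is locked whenever the bulk breather is.

The edge problem has $N+1$ pendula and the bulk problem has $2N+1$. By (13), as $\varepsilon\to0$ the ratio of the critical numbers of pendula, bulk to edge, tends to

$$\frac{2g_2}{g_1}\,[1+O(C)],$$

which exceeds $2$ for small $C$ by Lemma 1. In every chain of odd length between the two thresholds, apart from the margins $\delta$, the edge breather is stable while the bulk breather is unstable.

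Palmero *et al.* found a wider stability domain at the edge for period-1 breathers. The comparison above is a rigorous counterpart for every odd order. It also gives stable period-3 edge breathers with $2\Omega$ in the phonon band, whereas those of Ref. [12] lie near the subharmonic onset at 3 Hz.

## IV. Conclusions

We have proved the existence of bulk and edge breathers of every odd subharmonic order in the weakly coupled shaken chain. We have also determined their stability in long chains when an even harmonic lies in the phonon band. The breather amplifies pairs of phonons on reflection, and friction attenuates them on their way to the far end and back. Inequality (22) is the exact balance of these effects for weak damping. It shows that lengthening a chain can first destroy stability and then restore it.

Theorem 1 requires weak coupling, although it does not require the coupling to be small compared with the damping. We have not estimated $C_0$, and we do not claim that it covers the experimental value $C=0.16$ or the parameters of Ref. [11]. Since $H$ has the small eigenvalue $\kappa'^2<0.044$, we do not expect (13) to be accurate at such couplings. Theorem 2 has no smallness condition on $C$ beyond (5), but using it at $C=0.16$ requires computing $\rho$ and checking the localized modes. The lengths between $N_1$ and $N_0$, and those within the margin $\delta$ of the threshold, remain unclassified.

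Natural next steps are that computation, the extension to off-center breathers, and the nonlinear saturation of the instability. An experiment that varies the length or the friction could test the predicted inverse relation between them.
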